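\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\newcommand{\tr}{\mathsf t}
\newcommand{\eps}{\epsilon}
\newcommand{\cur}[1]{[\![#1]\!]}

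\title{Kinematic formulas without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kinematic formulas of integral geometry average an intersection $A\cap gB$ over a transitive group of isometries. We show that the group can be dispensed with. Every closed connected oriented Riemannian manifold carries a random diffeomorphism $\varphi$ for which the expected intrinsic volumes of $A\cap\varphi B$ are exactly bilinear combinations of the intrinsic volumes of $A$ and $B$. With a signed measure one obtains the classical constants. Both facts follow from a determination of all smooth functionals $K(A,B)$ that are averages of $\chi(A\cap\varphi B)$ over the diffeomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$, and let $\V$ be Alesker's algebra of smooth valuations on $M$. The intrinsic volumes $\mu_0=\chi,\mu_1,\dots,\mu_n=\vol$ span a subalgebra of $\V$, in which $\mu_i\cdot\mu_j$ is a positive multiple of $\mu_{i+j}$, and is zero if $i+j>n$ (cf.\ \cite{aig}). The matrix with entries $(\mu_i\cdot\mu_j)(M)$ is therefore invertible. Denote its inverse by $(c_{ij})$. In these terms the formulas of Poincar\'e, Blaschke, Santal\'o, Chern and Federer read as follows. By a {\bf polyhedron} we always mean a compact smooth submanifold with corners.

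\begin{theorem}[\cite{santalo}; \cite{ab}, Theorem 6]\label{thm:classical}
Let $M$ be a round sphere and $dg$ the Haar probability measure on $SO(n+1)$. For every intrinsic volume $\mu$ and all polyhedra $A,B$,
$$
\int\mu(A\cap gB)\,dg=\sum_{i,j}c_{ij}\,(\mu\cdot\mu_i)(A)\,\mu_j(B).
$$
\end{theorem}

The right hand side makes sense on every $M$. The left hand side does not, and the extensions of this theorem in \cite{howard,ab,bfs} all require a transitive group of isometries.

Fu \cite{fu} showed that part of the theory survives without the group. Call a smooth family $\{\Psi_z\}_{z\in Z}$ of orientation-preserving diffeomorphisms {\bf admissible} if, for each point $\xi$ of the cosphere bundle $S^*M$, the induced map $z\mapsto\tilde\Psi_z(\xi)$ is a submersion. He proved that for every polyhedron $B$ and every smooth compactly supported measure $f\,dz$, the set function $\kappa(A)=\int\chi(A\cap\Psi_zB)f\,dz$ is a smooth valuation, and that
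\begin{equation}\label{eq:fu}
\int\mu(A\cap\Psi_zB)\,f\,dz=(\mu\cdot\kappa)(A),\qquad\mu\in\V.
\end{equation}
What is lost is the evaluation of the integral in terms of the geometry of $A$ and $B$. Our purpose is to recover it.

\subsection*{Results of this paper}
Let $\Diff_0(M)$ be the group of smooth diffeomorphisms isotopic to the identity. Fix an integer $N$, large in terms of $n$ but otherwise arbitrary, and put $\|\varphi\|:=1+\|\varphi\|_{C^N}+\|\varphi^{-1}\|_{C^N}$. All measures $\nu$ on $\Diff_0(M)$ are understood to be Borel, with $\int\|\varphi\|^N\,d|\nu|<\infty$. Put
$$
\bar\mu_k:=\mu_k-\frac{\mu_k(M)}{\vol(M)}\vol,\qquad
\Pi:=\sum_{i,j}c_{ij}\,\mu_i\otimes\mu_j,\qquad
R:=\sum_{k=1}^{n-1}\bar\mu_k\otimes\bar\mu_{n-k}.
$$

\begin{theorem}\label{thm:featured}
Let $M$ be any closed connected oriented Riemannian manifold of dimension $n\ge2$. For every sufficiently large $\lambda$ there is a probability measure $\nu$ on $\Diff_0(M)$ such that
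\begin{equation}\label{eq:featured}
\int\mu(A\cap\varphi B)\,d\nu(\varphi)=\sum_{i,j}c_{ij}\,(\mu\cdot\mu_i)(A)\,\mu_j(B)+\lambda\sum_{k=1}^{n-1}(\mu\cdot\bar\mu_k)(A)\,\bar\mu_{n-k}(B)
\end{equation}
for all $\mu\in\V$ and all polyhedra $A,B$. There is also a signed measure for which \eqref{eq:featured} holds with $\lambda=0$.
\end{theorem}

If $\mu$ is an intrinsic volume then only intrinsic volumes appear on the right. For example, on any closed oriented surface of unit area, and for every large constant $c$, there is a random diffeomorphism such that for all domains $A,B$
$$
\mathbb E\,\chi(A\cap\varphi B)=\chi(A)|B|+c\,|\partial A||\partial B|+|A|\chi(B)-\chi(M)|A||B|.
$$
The classical value of $c$ is $1/2\pi$. The term in $\lambda$ cannot in general be removed if $\nu$ is to be positive (Proposition \ref{prop:sharp}). Taking $\mu=\mu_{k+l-n}$ we obtain an exact Poincar\'e formula.

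\begin{corollary}\label{cor:poincare}
For the probability measure of Theorem \ref{thm:featured} there are constants $C_{kl}>0$ such that all compact submanifolds $A^k,B^l\subset M$ with $k+l\ge n$ satisfy
$$
\int\vol_{k+l-n}(A\cap\varphi B)\,d\nu(\varphi)=C_{kl}\vol_k(A)\vol_l(B).
$$
\end{corollary}

Theorem \ref{thm:featured} is an instance of a description of all possible kinematic formulas. A {\bf bivaluation} is an element $K$ of the completed tensor product $\V\ot\V$. We say that $\nu$ {\bf represents} $K$ if, for all polyhedra $A,B$ and all $\mu\in\V$, the intersection $A\cap\varphi B$ is transverse for $\nu$-a.e.\ $\varphi$ and
$$
\int\mu(A\cap\varphi B)\,d\nu(\varphi)=\big((\mu\otimes\chi)\cdot K\big)(A,B),
$$
the integral being absolutely convergent.

Through the pairing $\langle\alpha,\beta\rangle:=(\alpha\cdot\beta)(M)$, a bivaluation determines a bilinear form $K[\alpha,\beta]:=\langle K,\alpha\otimes\beta\rangle$ on $\V$. Let $\W_0\supset\dots\supset\W_n$ be Alesker's filtration of $\V$, and $\sigma$ the Euler--Verdier involution. We call $K$ {\bf allowable} if
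\begin{itemize}
\item[(A1)] $K[\W_i,\W_j]=0$ whenever $i+j>n$;
\item[(A2)] $K[\sigma\alpha,\sigma\beta]=(-1)^nK[\alpha,\beta]$;
\item[(A3)] $K[\chi,\alpha]=K[\alpha,\chi]=m\,\alpha(M)$ for a constant $m$, the {\bf mass} of $K$.
\end{itemize}
When $n=2$ we add one more linear condition (A4), stated in Section \ref{sect:weight}.

\begin{theorem}\label{thm:main}{\ }
\begin{enumerate}
\item A bivaluation is represented by a signed measure on $\Diff_0(M)$ if and only if it is allowable.
\item Let $K$ be allowable, and suppose that for each $x\in M$ the valuations $K(\{x\},\cdot)$ and $K(\cdot,\{x\})$ are probability measures with strictly positive densities. If $n=2$, suppose also that $K[\alpha,\beta]=0$ for all $\sigma$-invariant $\alpha,\beta\in\W_1$. Then $K+\lambda R$ is represented by a probability measure for all sufficiently large $\lambda$.
\end{enumerate}
\end{theorem}

For a random diffeomorphism $\varphi$, the two measures in (2) are the laws of $\varphi^{-1}(x)$ and $\varphi(x)$. Thus the hypothesis on them is necessary, apart from the strictness.

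The proof studies the effect of inserting into a diffeomorphism a bump of size $\eps$. The Taylor coefficients of this effect in $\eps$ generate all allowable bivaluations of mass zero (Section \ref{sect:bumps}). An iteration of Nash's type \cite{nash} turns them into positive measures, with an error in a fixed finite-dimensional space (Section \ref{sect:main}). That error is removed by convexity, once we know the linear inequalities satisfied by all random diffeomorphisms (Section \ref{sect:positive}).

\subsection*{Concluding introductory remarks}
The closest earlier results known to us are the following. Kodat and Shub \cite{ks} proved Corollary \ref{cor:poincare} up to a bounded multiplicative error, using compact families of diffeomorphisms, and suggested that no more could be expected outside homogeneous spaces. Faifman and Hofst\"atter \cite{fh}, answering a question raised in \cite{fu}, proved that every smooth valuation on a compact manifold has a Crofton formula. That is a problem in one variable, where the measure is chosen for a given valuation. Here a single measure must serve for all $B$. The Gaussian kinematic formula \cite{taylor} is exact on every Riemannian manifold, but concerns random maps into Gauss space. Expected intrinsic volumes under isotropic random flows of $\R^n$ are computed in \cite{va}.

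Our measures are mixtures of admissible families in the sense of \cite{fu}. We do not claim that they have compact support or that the diffeomorphisms preserve volume, and the proof gives no estimate of $\lambda$.

\section{Smooth valuations}\label{sect:val}

We collect known facts and fix notation. Unless another source is given, they may be found in \cite{ale-mfld,ab,fu}. A {\bf chart} is an orientation-preserving embedding $\R^n\to M$. We write $\BB$ for the closed unit ball of $\R^n$ and $\tr_x$ for translation by $x$. We often use the disc theorem: in a connected oriented manifold of dimension $\ge2$, any two orientation-preserving embeddings of a finite disjoint union of balls differ by a compactly supported isotopy.

\subsection{Forms and the product}
A smooth valuation $\alpha=\cur{\omega,\gamma}$ is given by $\alpha(A)=\int_{N(A)}\omega+\int_A\gamma$, where $N(A)\subset S^*M$ is the conormal cycle. Let $\|\alpha\|_s$ be the infimum of the $C^s$ norms of the pairs $(\omega,\gamma)$ that give $\alpha$. These norms make $\V$ a nuclear Fr\'echet space. The same notation is used for bivaluations, which are given by double forms.

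The variation $\Delta_\alpha=D\omega+\pi^*\gamma$, where $D$ is Rumin's second order operator, and the point function $\mathcal F_\alpha(x)=\alpha(\{x\})$ determine $\alpha$ \cite{bb}. The map $\alpha\mapsto(\Delta_\alpha,\mathcal F_\alpha)$ is an equivariant topological embedding. The Alesker--Bernig formula expresses the forms of $\alpha\cdot\cur{\omega,\gamma}$ as fiber integrals of $\omega,\gamma$ against $\Delta_\alpha,\mathcal F_\alpha$. Hence multiplication by a fixed valuation is bounded in each norm $\|\cdot\|_s$, and
\begin{equation}\label{eq:pairing}
\langle\alpha,\cur{\omega,\gamma}\rangle=\pm\int_{S^*M}\omega\wedge\mathsf s^*\Delta_\alpha+\int_M\mathcal F_\alpha\,\gamma,
\end{equation}
where $\mathsf s$ is the antipodal map and the sign depends only on conventions. This pairing is nondegenerate and invariant under diffeomorphisms. The involution $\sigma$ is an algebra automorphism that commutes with diffeomorphisms, with $(\sigma\alpha)(M)=(-1)^n\alpha(M)$ and $\sigma\mu_k=(-1)^k\mu_k$. The algebra $\V$ has partitions of unity.

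\subsection{Dilations and the filtration}\label{sect:filtration}
Let $\Val=\bigoplus_k\Val_k$ be the space of \emph{smooth} translation-invariant valuations on $\R^n$, graded by degree. On $\Val_k$ we have $\sigma=(-1)^k(-\id)^*$. The coefficient of $\vol$ in the product is a nondegenerate pairing on $\Val$, which we also denote by $\langle\cdot,\cdot\rangle$.

Put $\delta_\eps(x):=\eps x$. If $\alpha$ is a smooth valuation on $\R^n$ then $\delta_\eps^*\alpha$ is smooth in $\eps\ge0$, since it is obtained by pulling back forms under $(x,\xi)\mapsto(\eps x,\xi)$. Denote its Taylor coefficients at $\eps=0$ by $\alpha^{[i]}$. They are given by forms whose coefficients are polynomials of degree $\le i$ in $x$, and $\alpha^{[0]}=\alpha(\{0\})\chi$.

A valuation $\alpha\in\V$ belongs to $\W_k$ if $(\iota^*\alpha)^{[i]}=0$ for all charts $\iota$ and all $i<k$. Then $(\iota^*\alpha)^{[k]}\in\Val_k$, and this identifies $\W_k/\W_{k+1}$ with the space of smooth sections of the bundle $\Val_k(TM)$. We have $\W_i\cdot\W_j\subset\W_{i+j}$, and the graded product is the pointwise one. Moreover $\W_n$ is the space of smooth measures, and $\W_{n+1}=0$.

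The filtration has a continuous splitting that preserves supports. Indeed, $\Val_k$ is a quotient of a space of translation-invariant forms. The $L^2$ complement of the kernel gives a continuous $SO(n)$-equivariant right inverse, which may be applied in each tangent space.

We need the coefficient $\alpha^{[1]}$ also when $\alpha\notin\W_1$. Write $\Delta_\alpha=(\xi\cdot dx)\wedge\omega'$, and let $u_x\,d\xi$ be the restriction of $\omega'$ to the sphere over $x$. The variation formula (\cite{fu}, Section 4.1), applied to the Euler vector field, gives
$$
\alpha^{[1]}(C)=\int_{S^{n-1}}\mathsf h_C\,u_0\,d\xi
$$
for a convex body $C$ with support function $\mathsf h_C$. Let $P_1$ be the space of all valuations $\int\mathsf h_C\,u\,d\xi$ with $u$ smooth. It is paired, by integration over the sphere, with the space $Q_1$ of smooth $1$-homogeneous functions on $\R^n-\{0\}$. The annihilator of $\Val_1\subset P_1$ is the space $\R^n\subset Q_1$ of linear functions, and $Q_1/\R^n\simeq\Val_{n-1}$. By \eqref{eq:pairing}, for compactly supported $f$,
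\begin{equation}\label{eq:one}
\big\langle\alpha,\cur{f(x,\xi)\,\xi\lrcorner\,dx,\,0}\big\rangle=\pm\iint f(x,-\xi)\,u_x(\xi)\,d\xi\,dx.
\end{equation}

To treat all degrees together we put
$$
\UU_1:=\V;\qquad \UU_i:=\W_i,\quad P_i:=\Val_i,\quad Q_i:=\Val_{n-i}\quad(i\ge2).
$$
If $\alpha\in\UU_i$ then $(\iota^*\alpha)^{[i]}\in P_i$. It depends only on the frame $c=d\iota_0$, since a change of chart tangent to the identity tends to the identity under rescaling. We denote it by $\alpha_c$, or by $\alpha_x$ if $c$ is the coordinate frame at $x$ of a given chart.

\subsection{Representations}\label{sect:rep}
The group $G:=GL_n^+(\R)$ acts on $P_i$ by pullback, and on $Q_i$ by the transposed action. These are Casselman--Wallach representations, i.e.\ smooth admissible Fr\'echet representations of moderate growth and finite length. We use three facts.

\smallskip
\noindent(R1) For $0<k<n$ the space $\Val_k\otimes\mathbb C$ is a direct sum of inequivalent irreducible infinite-dimensional $G$-modules, its {\bf constituents}. For $n\ge3$ these are the even and odd parts. For $n=2$ the odd part splits further as $\mathcal D\oplus\bar{\mathcal D}$, according to the sign of the Fourier modes. Each constituent $\tau$ pairs nontrivially with exactly one constituent $\tau'$ in degree $n-k$, of the same parity, and $\mathcal D'=\bar{\mathcal D}$.

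This is Alesker's irreducibility theorem \cite{ale01}. For $n\ge3$ irreducibility passes from $GL_n$ to $G$, because each part contains an $O(n)$-stable $SO(n)$-type with multiplicity one \cite{abs}. For $n=2$ it is the familiar decomposition of the principal series $Q_1$.

\smallskip
\noindent(R2) Let $E$ be a Casselman--Wallach representation of $H=G$ or $H=G\times G$, and let $\Sch(H)$ be the algebra of Schwartz functions. For any $v_1,\dots,v_m\in E$ the subspace $\sum\Sch(H)v_a$ is closed. This is a form of the Casselman--Wallach theorem \cite{wallach,bk}. By the same theorem, $\Sch(H)$ maps the dual of $E$ into the Casselman--Wallach contragredient. In particular $\Sch(G\times G)$ maps continuous bilinear forms on $P_i\times P_j$ into $Q_i\ot Q_j$.

\smallskip
\noindent(R3) If $C$ is a smooth positively curved convex body, then the functional $\alpha\mapsto\alpha(C)$ on $\Val_k$ is the pairing with a positive multiple of the mixed volume $V(\cdot[n-k],-C[k])$ \cite{ale04}. In particular, $\langle\alpha,L^*\mu_{n-k}\rangle$ is a fixed positive multiple of $\det L\cdot\alpha(L^{-1}\BB)$ for $L\in G$.

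\section{Bivaluations}

\subsection{Weights and symbols}\label{sect:weight}
By a {\bf form} we now mean a continuous bilinear form $b$ on $\V$. Let $|b|_s$ be its norm with respect to $\|\cdot\|_s$, and put $|b|:=|b|_{n+4}$. Pairs of diffeomorphisms, or of charts, act by $((g,g')b)[\alpha,\beta]:=b[g^*\alpha,g'^*\beta]$. The basic example is
$$
\Gamma_\varphi[\alpha,\beta]:=\langle\varphi^*\alpha,\beta\rangle,\qquad(g,g')\Gamma_\varphi=\Gamma_{g\varphi g'^{-1}}.
$$
The extra condition in dimension $2$ is:
\begin{itemize}
\item[(A4)] $b[\alpha,\beta]=0$ if $\alpha,\beta\in\W_1\otimes\mathbb C$ and $\alpha_c,\beta_c\in\mathcal D$ for all positive frames $c$.
\end{itemize}
Conditions (A1)--(A4) make sense for all forms. By Section \ref{sect:val}, each $\Gamma_\varphi$ is allowable of mass $1$. Let $\Y$ be the Fr\'echet space of allowable bivaluations, and $\X\subset\Y$ the subspace of mass zero.

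\begin{definition}
An allowable form $b$ of mass zero has {\bf weight} $\le\ell$ if $b[\UU_i,\UU_j]=0$ for all $i,j\ge1$ with $i+j>\ell$. Put $\X_\ell\subset\X$ for the subspace of weight $\le\ell$.
\end{definition}

Thus $0=\X_1\subset\dots\subset\X_{n+1}=\X$. If $i,j\ge1$ and $n-i-j$ is even and nonnegative, then $\bar\mu_{n-i}\otimes\bar\mu_{n-j}\in\X_{i+j}$.

Let $I$ be a closed cube in $\R^n$. Fix finitely many charts $\iota_a$ such that the interiors of the $\iota_aI$ cover $M$.

\begin{lemma}\label{lem:localize}
Each $K\in\X_\ell$ is a sum of elements $K^{ab}\in\X_\ell$, supported in $\iota_aI\times\iota_bI$, with $\|K^{ab}\|_s\le C_s\|K\|_s$ for all $s$.
\end{lemma}

\begin{proof}
Take a $\sigma$-invariant partition of unity $\sum\rho_a=\chi$ subordinate to the cover. If $\alpha(M)=0$ then the numbers $\langle\rho_a,\alpha\rangle$ have sum zero. Since $M$ is connected, there are smooth measures $\eta_a$, supported in $\iota_aI$ and depending linearly on these numbers, with $\sum\eta_a=0$ and $\eta_a(M)=\langle\rho_a,\alpha\rangle$. The operators $\alpha\mapsto\rho_a\cdot\alpha-\eta_a$ act on $\{\alpha:\alpha(M)=0\}$ and sum to the identity. They commute with $\sigma$, are bounded in each norm, and act on $\W_k/\W_{k+1}$, $k<n$, as multiplication by functions. Apply them in both variables.
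\end{proof}

When a pair of charts has been fixed we omit them from the notation. For $2\le\ell\le n+1$, let
$$
E_\ell\subset\bigoplus_{i+j=\ell}Q_i\ot Q_j
$$
be the submodule defined by the pointwise versions of (A1), (A2) and (A4). That is, the parities of the two factors have product $(-1)^{n-\ell}$; if $\ell=n=2$, the elements vanish on $\mathcal D\times\mathcal D$; and
$$
E_{n+1}=(\R^n\otimes Q_n)\oplus(Q_n\otimes\R^n).
$$
Write $C^\infty_I(E)$ for the space of smooth maps $\R^n\times\R^n\to E$ supported in $I\times I$.

\begin{lemma}\label{lem:symbol}
Let $K\in\X_\ell$ be supported in $I\times I$. Then $K$ has a {\bf symbol}, i.e.\ there is $\vartheta\in C_I^\infty(E_\ell)$ such that
$$
K[\alpha,\beta]=\iint\big(\vartheta(x,y),\alpha_x\otimes\beta_y\big)\,dx\,dy\qquad(\alpha\in\UU_i,\ \beta\in\UU_j,\ i+j=\ell).
$$
Two elements of $\X_\ell$ with a common symbol differ by an element of $\X_{\ell-1}$.
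\end{lemma}

\begin{proof}
Let $V$ be the space of valuations $\gamma$ supported in $I$ with $\gamma(M)=0$. Split it as $V=V_1\oplus\dots\oplus V_n$, with $V_1\oplus\dots\oplus V_i=V\cap\W_{n-i}$. Then $V_i$ annihilates $\UU_{i+1}$, and no nonzero element of $V_i$ annihilates $\UU_i$.

To each $\gamma\in V_i$ we can assign, linearly and continuously, a smooth $Q_i$-valued function $q$ supported in $I$ such that $\langle\alpha,\gamma\rangle=\int(q(x),\alpha_x)\,dx$ on $\UU_i$. For $i\ge2$ this is the description of the graded product. For $i=1$, lift the image of $\gamma$ in $\W_{n-1}/\W_n$ to a valuation $\cur{f\,\xi\lrcorner\,dx,0}$. What remains of $\gamma$ is a measure of total mass zero, hence the divergence of a vector field supported in $I$. It may thus be absorbed into $f$ as a term linear in $\xi$, and \eqref{eq:one} applies.

Now $K\in V\ot V$, and by descending induction on $i+j$ its components in $V_i\ot V_j$ vanish for $i+j>\ell$. Apply $\gamma\mapsto q$ in both variables to the components with $i+j=\ell$. By (A2) the part of the wrong parity may be discarded, and by (A1) and (A4) the rest has values in $E_\ell$. The last assertion is immediate.
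\end{proof}

\subsection{Smoothing by families of diffeomorphisms}
Let $\Psi,\Psi'$ be admissible families in $\Diff_0(M)$, with smooth positive measures on their parameter spaces $Z,Z'$. For smooth $f$, supported in a fixed compact subset of $Z\times Z'$, put
$$
f*b:=\iint f(z,z')\,(\Psi_z,\Psi'_{z'})b\ dz\,dz'.
$$

\begin{lemma}\label{lem:smoothing}
The form $f*b$ is a bivaluation. For each $s_0$ there is $l$ such that
$$
\|f*b\|_s\le C_s\|f\|_{C^{s+l}}|b|_{s_0}\quad\text{for all }s.
$$
\end{lemma}

\begin{proof}
The norm $\|\alpha\|_{s_0}$ is dominated by a Hilbert--Sobolev norm of $(\Delta_\alpha,\mathcal F_\alpha)$. Extend $b$ to that Sobolev space by orthogonal projection. It becomes a double current of fixed order, bounded by $C|b|_{s_0}$. By admissibility, averaging against $f$ is an integral operator on double currents with a smooth kernel, whose $C^s$ norm is at most $C_s\|f\|_{C^s}$ (cf.\ \cite{fu}, Section 2.2). So the average is a smooth double form with the stated bounds. By \eqref{eq:pairing} it defines the bivaluation $f*b$.
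\end{proof}

The image of $f\,dz\,dz'$ under $(z,z')\mapsto\Psi_z\varphi\Psi'^{-1}_{z'}$ will be called an {\bf elementary measure}, and $f*\Gamma_\varphi\in\Y$ an {\bf elementary bivaluation}.

\begin{lemma}\label{lem:elementary}
This measure $\nu$ represents $f*\Gamma_\varphi$. Moreover
$$
\int|\mu(A\cap\psi B)|\,d|\nu|(\psi)\le C\sup|f|\,\|\varphi\|^N,
$$
with $C$ independent of $f$ and $\varphi$.
\end{lemma}

\begin{proof}
Fix $z'$ and put $X:=\varphi\Psi'^{-1}_{z'}B$. The mass of $N(X)$ is at most $C\|\varphi\|^N$. By \cite{fu}, Section 6.1, the polyhedra $A$ and $\Psi_zX$ are transverse for a.e.\ $z$. Then $N(A\cap\Psi_zX)$ consists of a part of $N(A)$, a part of $N(\Psi_zX)$, and the arcs joining the conormals of $A$ to those of $\Psi_zX$. Only the last part needs an estimate.

Let $\tilde\Sigma$ be the compact manifold with corners of \cite{fu}, Section 5.1, which parametrizes the points of arcs with endpoints $\xi,\eta$. The map $(\xi,\tilde\Psi_z^{-1}\eta):Z\times\tilde\Sigma\to S^*M\times S^*M$ is a submersion. By the coarea formula, the preimage of $N(A)\times N(X)$ over a compact subset of $Z$ has volume at most a constant times the product of the two masses. The contribution of the arcs is bounded by a constant times this volume. This proves the estimate.

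By \eqref{eq:fu}, the integral of $\mu(A\cap\Psi_zX)f$ over $z$ equals $(\mu\cdot\kappa_{z'})(A)$. Taking $A=M$, we see that the smooth valuation $\kappa_{z'}$ is determined by $\langle\alpha,\kappa_{z'}\rangle=\int\alpha(\Psi_zX)f\,dz$. It depends continuously on $z'$, by the argument of Lemma \ref{lem:smoothing}. Pairing with an arbitrary $\alpha$ shows that $\int\kappa_{z'}\,dz'=(f*\Gamma_\varphi)(\cdot,B)$.
\end{proof}

We shall form {\bf mixtures} of elementary measures, with data $f_y,\varphi_y$ depending on a parameter $y$ distributed according to a positive measure $m$, and with families taken from a fixed finite list. The {\bf cost} of a mixture is
$$
\int\sup|f_y|\,\|\varphi_y\|^{N^2}dm(y).
$$
By Lemma \ref{lem:elementary} and Fubini's theorem, a mixture of finite cost represents $\int f_y*\Gamma_{\varphi_y}\,dm$ whenever this integral converges in $\Y$. Since $((\mu\otimes\chi)\cdot K)(A,B)$ is continuous in $\|K\|_0$, a sum of such mixtures with finite total cost represents $K$ whenever the corresponding series of bivaluations converges to $K$ in $\|\cdot\|_0$.

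Local euclidean motions fit into this framework. Let $SE(n)$ be the group of proper motions.

\begin{lemma}\label{lem:families}
Given charts $\iota,\iota'$, a radius $r$ and a compact set $\Omega\subset SE(n)$, there are an admissible family $\Psi$, a submersion $g:Z\to SE(n)$ and a smooth compactly supported measure $w\,dz\ge0$ with the following properties: $\Psi_z\circ\iota'=\iota\circ g(z)$ near $r\BB$, and $g_*(w\,dz)$ agrees with Haar measure on $\Omega$.
\end{lemma}

\begin{proof}
By a partition of unity it is enough to work near one $g_0\in\Omega$. By the disc theorem, choose $\Psi_0$ with $\Psi_0\iota'=\iota g_0$ on $(r+4)\BB$. Precompose it with the flows of small Killing fields, cut off outside $(r+3)\BB$. The resulting family is submersive over $(r+2)\BB$. Precompose further with the flows of small combinations of finitely many vector fields that vanish on $(r+1)\BB$, and whose lifts span the tangent spaces of $S^*M$ outside the interior of $(r+2)\BB$.
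\end{proof}

Thus Lemma \ref{lem:smoothing} applies to $f*b:=\iint f(g,g')\,(g,g')b\ dg\,dg'$, for test functions $f$ on $SE(n)^2$ and compactly supported forms $b$ on $\R^n\times\R^n$.

\section{Bumps}\label{sect:bumps}

\subsection{The expansion of a bump}
A {\bf bump} is a diffeomorphism $h$ of $\R^n$ joined to the identity by an isotopy with compact support in the interior of $\BB$. Put
$$
b_h[\alpha,\beta]:=\langle h^*\alpha-\alpha,\beta\rangle,\qquad h_\eps:=\delta_\eps h\delta_\eps^{-1}.
$$
Placed in $M\times M$ by any pair of charts, $b_h$ is allowable of mass zero. By \eqref{eq:pairing}, $|b_h|_2\le C\|h\|^N$. Since $b_{h_\eps}=(\delta_\eps,\delta_\eps)b_h$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
b_{h_\eps}=\sum_{\ell=2}^{n+1}\eps^\ell b_h^{[\ell]}+O(\eps^{n+2}\|h\|^N),\qquad
b_h^{[\ell]}[\alpha,\beta]:=\sum_{\substack{i+j=\ell\\ i,j\ge1}}b_h[\alpha^{[i]},\beta^{[j]}],
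\end{equation}
with the error measured in $|\cdot|$. The form $b_h^{[\ell]}$ is allowable, has weight $\le\ell$, and is supported at the origin. Denote by $\Theta_\ell(h)$ the collection of restrictions of $b_h$ to the spaces $P_i\times P_j$ with $i+j=\ell$.

\begin{lemma}\label{lem:move}
Let $h$ be a bump and $L,L'\in G$.
\begin{enumerate}
\item There are bumps $h_1,h_2$ and $r>0$, depending measurably on $L,L'$, such that
$$
r^\ell(L,L')b_h^{[\ell]}=b_{h_1}^{[\ell]}-b_{h_2}^{[\ell]}.
$$
For fixed $h$, the numbers $1/r,\|h_1\|,\|h_2\|$ are bounded by a polynomial in $\|L^{\pm1}\|,\|L'^{\pm1}\|$.
\item If $\det L=\det L'=1$, there are bumps $h_1,h_2$ such that
$$
c\,(L,L')\Theta_n(h)=\Theta_n(h_1)-\Theta_n(h_2),
$$
where $c$ is bounded below by a positive constant depending only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a bump $h_2$ agrees with $LL'^{-1}$ on $rL'\BB\subset\BB$, and put $h_1:=h_2\circ(rL')h(rL')^{-1}$. Then
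\begin{equation}\label{eq:difference}
b_{h_1}-b_{h_2}=(rL,rL')b_h.
\end{equation}
For (1), write $LL'^{-1}=e^Xe^Y$ with $X$ skew and bounded and $Y$ symmetric. Take for $h_2$ the composition of the time one flows of these two linear vector fields, multiplied by a fixed cutoff function. Gronwall's inequality gives $\|h_2\|\le Ce^{C\|Y\|}$, and $h_2=LL'^{-1}$ on a ball of radius comparable to $e^{-\|Y\|}$.

For (2), let $r$ be small. Using the lattices $3rL'\mathbb Z^n$ and $3rL\mathbb Z^n$, we find in $\frac12\BB$ a family of $m$ disjoint translates of $rL'\BB$ and a family of $m$ disjoint translates of $rL\BB$, with $c:=mr^n$ bounded below in terms of $n$. By the disc theorem, some bump $h_2$ carries the first family to the second by affine maps with linear part $LL'^{-1}$. Insert a copy of $h$ in each member of the first family, and add up \eqref{eq:difference}. Translations change elements of $P_i$ only by multiples of $\chi$, which $b_h$ annihilates.
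\end{proof}

\subsection{Some computations}

\begin{lemma}\label{lem:nonzero}
Let $i,j\ge1$ and $r:=n-i-j\ge0$.
\begin{enumerate}
\item Let $\tau,\tilde\tau$ be constituents of degrees $i,j$ whose parities have product $(-1)^r$, with $\tilde\tau=\tau'$ if $r=0$. Then some $b_h$ is nonzero on $\tau\times\tilde\tau$.
\item If $r$ is even and positive, then $b_h[\mu_i,L^*\mu_j]$ takes both signs as $h$ and $L\in G$ vary.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may allow $h$ to have any compact support. For $\alpha\in\Val$ put
$$
T_h\alpha:=\int_{\R^n}\tr_x^*(h^*\alpha-\alpha)\,dx\in\Val.
$$
Then $b_h[\alpha,\beta]=\langle T_h\alpha,\beta\rangle$ on $\Val\times\Val$. The operator $T_h$ commutes with $\sigma$ and does not lower degrees.

\smallskip
(1), $r=0$. Fix $0\ne\beta\in\tau'$, and for $\alpha\in\tau$ put $F_\alpha(L):=\langle L^*\alpha,\beta\rangle$. The formula for the graded product gives
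\begin{equation}\label{eq:diagonal}
b_h[L^*\alpha,\beta]=\int\big(F_\alpha(L\,Dh)-F_\alpha(L)\big)\,dx.
\end{equation}
Suppose that this always vanishes. Take the second variation along $h=\id+\eps\,v(x)e$, with $e\in\R^n$ and $v$ a test function. By Plancherel's theorem, $D^2F_\alpha(L)$ vanishes on all matrices of rank one. So $F_\alpha$ is a polynomial of degree $\le1$ in each entry of $L$. But $\alpha\mapsto F_\alpha$ is injective by irreducibility, and $\tau$ is infinite-dimensional. This is a contradiction.

\smallskip
(1), $r=1$. Since $b_h[\alpha,\beta]=b_{h^{-1}}[\beta,\alpha]$, we may assume that $\tau$ is even. It is then enough to find $h$ for which $T_h\mu_i$ has a nonzero component of degree $i+1$. Put $d:=i+2$, so that $3\le d\le n$. Let $h^{-1}(y)=y+\eps\,v(y)e_1$, where $v\ne0$ is a radially nonincreasing test function. This $h$ preserves each translate of $\R^d$. Below, $\nabla$ and $\triangle$ denote the gradient and Laplacian along $\R^d$.

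For a curvilinear simplex in $\R^d$, the number $2\pi\mu_{d-2}$ is the integral over the facets of the sum of the principal curvatures, plus the integral of the exterior angle over the faces of codimension two. Hence, on a $d$-simplex in $\R^d$ whose facets have outward area vectors $\xi_0,\dots,\xi_d$, the component of degree $i+1$ of $2\pi T_h\mu_i$ equals $\sum f(\xi_a)$. Here, by the coarea formula and with $u:=\xi\cdot h^{-1}$,
$$
f(\xi)=\int_{\R^n}|\nabla u|\operatorname{div}\frac{\nabla u}{|\nabla u|}=\int_{\R^n}\triangle u\,\log\frac{|\nabla u|}{|\xi|}.
$$
The coefficient of $\eps^3$ in $f(\xi)$ is
$$
(\xi\cdot e_1)^3\int\triangle v\left(\frac{|\nabla v|^2}{2|\xi|^2}-\frac{(\xi\cdot\nabla v)^2}{|\xi|^4}\right)
=\left(\frac12-\frac1d\right)\frac{(\xi\cdot e_1)^3}{|\xi|^2}\int\triangle v\,|\nabla v|^2.
$$
On each translate of $\R^d$, with radial coordinate $\varrho$, the last integral is a positive multiple of $\int v'(\varrho)^3\varrho^{d-2}d\varrho$. So it is negative in total, and $f$ is not linear for small $\eps\ne0$. If $\sum f(\xi_a)$ vanished for all simplices, then by continuity it would vanish whenever $\sum\xi_a=0$, and $f$ would be linear. This settles the case $r=1$.

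\smallskip
(1), $r\ge2$. Let $\mathcal T$ be the span of the $T_h$, closed under pointwise convergence. It is stable under conjugation by $G$. In particular it contains the homogeneous components of its elements. It is also closed under composition: with $h'_x:=\tr_xh'\tr_x^{-1}$, the identity $(hh'_x)^*-h^*-h'^*_x+1=(h'^*_x-1)(h^*-1)$ gives
$$
T_{h'}T_h=\int\big(T_{hh'_x}-T_h-T_{h'}\big)\,dx,
$$
where the integrand has compact support. Let $\tau$ be a constituent of degree $k\le n-2$. By the case $r=1$ and irreducibility, its images under the elements of degree one of $\mathcal T$ span a dense subspace of the constituent of degree $k+1$ and opposite parity. Apply this $r$ times.

\smallskip
(2) Put $d:=n-j=i+r$, and let $\gamma_h$ be the component of degree $d$ of $T_h\mu_i$. By (R3) we must show that $\gamma_h$ takes both signs on ellipsoids as $h$ varies. By continuity we may use the unit disc of $\R^d$ instead.

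For a function $v$ on $\R^d$, let $J(v)$ be the integral over its graph of the $r$th elementary symmetric function $S_r$ of the principal curvatures. Let $v$ have compact support, and put $h(x,y):=(x,y+\theta(y)v(x)e_1)$ for $(x,y)\in\R^d\times\R^j$. Here $\theta$ equals $1$ on a large cube and decays slowly to $0$ in a layer of fixed width. The interior density of $\mu_i$ on a hypersurface of $\R^{d+1}$ is a positive multiple of $S_r$. So the value of $\gamma_h$ on the disc is a positive multiple of $\int J(\theta(y)v)\,dy$. If $J(v)\ne0$ and the cube is large, this has the sign of $J(v)$. By a second cutoff of the same kind, it is enough to find periodic functions $v$ for which $J$, taken over a period, has either sign.

Start with $v_0=\cos x_1+\dots+\cos x_r$. Its graph is a cylinder over a hypersurface of $\R^{r+1}$, whose Gauss--Kronecker curvature $\kappa$ takes both signs and has integral zero. Thus $J(v_0)=0$ and $S_{r+1}=0$. By Reilly's formulas \cite{reilly}, the first variation of $J$ with normal velocity $\psi$ is a constant times $\int S_{r+1}\psi=0$. The second variation is a nonzero constant times $\int(T_r(\nabla\psi,\nabla\psi)+O(\psi^2))$, where $T_r$ is the Newton tensor. Since $d>r$, the direction $x_d$ is flat, and $T_r$ has eigenvalue $\kappa$ there. For $\psi=f(x_1,\dots,x_r)\sin mx_d$, the second variation is therefore a nonzero constant times $m^2\int\kappa f^2+O(1)$. This takes both signs.
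\end{proof}

\subsection{Bumps generate}

\begin{proposition}\label{prop:generate}
For $2\le\ell\le n+1$ there are finitely many bumps $h_a$ such that
$$
E_\ell=\sum_a\Sch(G\times G)\,\Theta_\ell(h_a).
$$
\end{proposition}

\begin{proof}
By (R2) and allowability, $\Sch(G\times G)\Theta_\ell(h)\subset E_\ell$. Let $E$ be the closed span of these spaces over all bumps. By finite length and (R2), it is enough to show that $E=E_\ell$.

If $\ell=n+1$ then $E_\ell$ is the sum of two inequivalent irreducible modules. For $\alpha\in P_1$ the function $\mathcal F_\alpha$ is linear, and
$$
b_h[\alpha,\vol]=b_{h^{-1}}[\vol,\alpha]=\mathcal F_\alpha\Big(\int(h(x)-x)\,dx\Big).
$$
So both summands occur in $E$.

Let $\ell\le n$, and let $\bar E_\ell$ be the quotient of $E_\ell$ obtained by replacing $Q_1$ with $Q_1/\R^n$. By (R1), its complexification is a sum of inequivalent irreducible modules, indexed by the pairs $\tau,\tilde\tau$ of Lemma \ref{lem:nonzero}(1). That lemma shows that $E$ has dense image in $\bar E_\ell$. It remains to show that $E$ contains the kernel.

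We claim that \emph{no nonzero $G$-invariant subspace of the odd part $Q_1^-$ is orthogonal to the linear functions.} Indeed, if $q$ lies in such a subspace then $\int q(\xi)\,\xi_1\,e^{-\xi\cdot Y\xi}d\xi=0$ for all positive definite $Y$. Differentiating in $Y$, we find that the even function $q(\xi)\xi_1$ is orthogonal to all even polynomials with respect to Gauss measure. So $q=0$.

The module $E$ is graded by the action of the scalars. Consider its part in $Q_1\ot Q_{\ell-1}$, and let $Q'\subset Q_{\ell-1}$ be the part whose parity is coupled with $Q_1^-$. The linear functions are an isotypic component of $Q_1$ under $SO(n)$. Projection onto them in the first factor therefore preserves $E$, and its image is $\R^n\otimes Q''$ for a closed submodule $Q''\subset Q'$.

Let $\psi$ be a continuous functional on $Q'$ that annihilates $Q''$. By the claim, $(1\otimes\psi)E=0$. If $Q'\ne Q_1^-$, then the density of $E$ in $\bar E_\ell$ gives $\psi=0$. If $Q'=Q_1^-$, the same density shows first that $Q''\ne0$. By the claim $Q''$ then contains $\R^n$, so $\psi$ descends to $Q_1^-/\R^n$, and again $\psi=0$. Thus $\R^n\otimes Q'\subset E$. The second factor is treated in the same way.
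\end{proof}

For $F\in C_I^\infty(\Sch(G\times G))$ put
\begin{equation}\label{eq:A}
\A_\ell(F,h):=\int F(x,y,L,L')\,(\tr_xL,\tr_yL')\,b_h^{[\ell]}\ dx\,dy\,dL\,dL'.
\end{equation}
Use the polar decompositions of $L,L'$ and integrate first over $SE(n)^2$. Lemma \ref{lem:smoothing} shows that $\A_\ell(F,h)$ is an element of $\X_\ell$, supported in $I\times I$ and continuous in $F$. It has the symbol $F(x,y)\Theta_\ell(h)$. By Proposition \ref{prop:generate} and nuclearity, every element of $C_I^\infty(E_\ell)$ is the symbol of a sum $\sum_a\A_\ell(F_a,h_a)$.

\begin{proposition}\label{prop:exact}
There are $p$ and $C$ such that every $K\in\X$ supported in $I\times I$ may be written as
$$
K=\sum_{\ell=2}^{n+1}\int(\tr_x,\tr_y)\,b_h^{[\ell]}\,dm_\ell(x,y,h),\qquad\sum_\ell\int\|h\|^{N^3}d|m_\ell|\le C\|K\|_p,
$$
where the $m_\ell$ are signed measures on $I\times I\times\{\text{bumps}\}$.
\end{proposition}

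\begin{proof}
By Lemma \ref{lem:symbol} and descending induction on $\ell$, the continuous linear map $(F_{\ell a})\mapsto\sum\A_\ell(F_{\ell a},h_{\ell a})$ is onto the Fr\'echet space of all such $K$. By the open mapping theorem, the $F_{\ell a}$ may be chosen with any prescribed seminorm bounded by $C\|K\|_p$, for suitable $p$ and $C$. Now substitute Lemma \ref{lem:move}(1) in \eqref{eq:A}.
\end{proof}

\section{The main construction}\label{sect:main}

Let $\CC\subset\Y$ be the convex cone of allowable bivaluations that are represented by positive measures. We show that $\CC$ is all of $\Y$ modulo a finite-dimensional subspace.

\subsection{One step}

\begin{lemma}\label{lem:step}
There are integers $p,a$ and a finite-dimensional subspace $\NN\subset\Y$ with the following property. For each $q>p$ there is $C\ge2$ such that, for all $t\ge1$, every $e\in\X$ may be written as
$$
e=c+v+e',\qquad c\in\CC,\quad v\in\NN,\quad e'\in\X.
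$$
Here $c$ is represented by a positive mixture of cost at most $Ct^a\|e\|_p$, we have $\|v\|_0\le Ct^a\|e\|_p$, and
\begin{equation}\label{eq:step}
\|e'\|_q+t^{q-p}\|e'\|_p\le C\big(\|e\|_q+t^{q-p-1}\|e\|_p\big).
\end{equation}
\end{lemma}

It is essential that $a$ does not depend on $q$.

\begin{proof}
By Lemma \ref{lem:localize} we may assume that $e$ is supported in $I\times I$, in one of the finitely many pairs of charts. Write $e$ as in Proposition \ref{prop:exact}.

\emph{Finite differences.} Let $0<\eps\le1$. Evaluate \eqref{eq:taylor} at $\eps,\eps/2,\dots,\eps/n$ and invert a Vandermonde matrix. This gives
$$
b_h^{[\ell]}=\eps^{-\ell}\sum_{k=1}^nw_{\ell k}\,b_{h_{\eps/k}}+O(\eps\|h\|^N)
$$
with constants $w_{\ell k}$. Hence $e=e_1+e_2$, where $|e_2|\le C\eps\|e\|_p$, and $e_1$ is an integral of translates of the forms $\pm b_{h_{\eps/k}}$ against a positive measure $m$ with
\begin{equation}\label{eq:m}
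\int\|h\|^{N^3}dm\le C\eps^{-n-1}\|e\|_p.
\end{equation}
We write $y$ for the variable of this integration, and $H_y$ for the corresponding bump $h_{\eps/k}$.

\emph{Smoothing.} Let $\rho$ be a test function with small support on the Lie algebra of $SE(n)^2$, with integral $1$ and vanishing moments of orders $1,\dots,q$. Put $S_tb:=\int\rho(X)\exp(X/t)\,b\,dX$. Taylor's formula, applied to double forms that give $e$, yields
$$
\|S_te\|_q\le C\|e\|_q,\qquad\|e-S_te\|_p\le Ct^{p-q}\|e\|_q.
$$
Moreover $S_tb=f*b$ with $\|f\|_{C^s}\le C_st^{d+s}$, where $d:=\dim SE(n)^2$. Let $l$ be given by Lemma \ref{lem:smoothing} for $s_0=n+4$, and choose $\eps:=t^{-(d+l+p+1)}$. Then
$$
\|S_te_2\|_s\le Ct^{s-p-1}\|e\|_p\qquad(s=p,q).
$$
Finally, $S_te_1=\int f_y*b_{H_y}\,dm$, where the $f_y$ are translates of $\pm f$.

\emph{Positivity.} Fix a test function $\theta_0\ge0$ on $\R^n$, equal to $1$ on a neighborhood of $I$, and put $\theta(g,g'):=\theta_0(g(0))\,\theta_0(g'(0))$. Then $|f_y|\le\kappa\theta$ with $\kappa=Ct^d$.

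Transplant bumps to $M$ by a fixed chart $\iota'$, and apply Lemma \ref{lem:families} to $\iota'$ and each of our two charts. For each smooth $f$ supported in $\operatorname{supp}\theta$ and each bump $H$ we obtain an elementary bivaluation $\Gamma(f,H)$, linear in $f$ and lying in $\CC$ if $f\ge0$, such that
\begin{equation}\label{eq:local}
\Gamma(f,H)-\Gamma(f,\id)=f*b_H.
\end{equation}
Put
$$
c:=\int\big(\Gamma(\kappa\theta+f_y,H_y)+\Gamma(\kappa\theta-f_y,\id)\big)\,dm.
$$
This comes from a positive mixture. By \eqref{eq:m} and the bound $\|h_\eps\|\le C\eps^{-N}\|h\|$, its cost is at most $Ct^a\|e\|_p$, with $a$ depending only on $n,N,l,p$. By \eqref{eq:local},
$$
e-c=(e-S_te)+S_te_2-\kappa\int\theta*b_{H_y}\,dm-2\kappa\Big(\int dm\Big)\Gamma(\theta,\id).
$$

Let $\NN$ be spanned by $\Gamma(\theta,\id)$ and all $\theta*b_h^{[\ell]}$ with $\ell\le n+1$, for all our pairs of charts. Expand the third term by \eqref{eq:taylor}. By \eqref{eq:m}, it is an element of $\NN$ plus a remainder in $\X$ whose norm $\|\cdot\|_q$ is at most $C\kappa\eps\|e\|_p\le Ct^{-1}\|e\|_p$. Let $e'$ be the sum of this remainder and the first two terms, and let $v$ be the rest. The stated estimates follow.

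It remains to see that $\dim\NN<\infty$. We have
$$
(\theta*b_h^{[\ell]})[\alpha,\beta]=\sum_{i+j=\ell}b_h[\hat\alpha^{[i]},\hat\beta^{[j]}],\qquad\hat\alpha:=\int\theta_0(g(0))\,g^*\alpha\,dg.
$$
The valuation $\hat\alpha^{[i]}$ is given by $SO(n)$-invariant differential forms that are polynomial of degree $\le i$ in $x$. Such forms are determined by their values at the points with $\xi=e_1$, so they make up a finite-dimensional space. Thus all the forms $\theta*b_h^{[\ell]}$ factor through one finite-dimensional quotient of $\V\times\V$.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{prop:iterate}
There are $q$ and $C$ such that every $e\in\Y$ is a sum $c+v$, with $c\in\CC$, $v\in\NN$ and $\|v\|_0\le C\|e\|_q$.
\end{proposition}

\begin{proof}
Since $\NN$ contains an element of nonzero mass, we may assume that $e\in\X$. Take $q:=p+a+3$, let $C_1$ be the constant of Lemma \ref{lem:step}, and put $t_k:=C_1^{q+k}$. Starting from $e_0:=e$, write $e_k=c_k+v_k+e_{k+1}$ by that lemma with $t=t_k$. Put
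$$
u_k:=\|e_k\|_q+t_k^{q-p-1}\|e_k\|_p.
$$
Since $t_{k+1}^{q-p-1}\le t_k^{q-p}$, the estimate \eqref{eq:step} gives $u_{k+1}\le C_1u_k$. Hence $u_k\le Ct_k\|e\|_q$, and therefore
$$
t_k^a\|e_k\|_p\le Ct_k^{-1}\|e\|_q.
$$
Thus $v:=\sum v_k$ converges in $\NN$ and obeys the stated bound. The costs of the $c_k$ are summable, and $\sum c_k$ converges to the bivaluation $e-v$ in $\|\cdot\|_p$. So $e-v\in\CC$.
\end{proof}

\begin{corollary}\label{cor:dense}{\ }
\begin{enumerate}
\item A dense convex cone $\CC'\subset\Y$ that contains $\CC$ is equal to $\Y$.
\item The elementary bivaluations span a dense subspace of $\Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Given $v_0\in\NN$, choose $c'\in\CC'$ with $\|v_0-c'\|_q$ small, and write $v_0-c'=c+v$ by Proposition \ref{prop:iterate}. Then $v$ is small and $v_0-v=c+c'\in\CC'$. So $\CC'\cap\NN$ is a dense convex subset of the finite-dimensional space $\NN$, and is therefore all of $\NN$. Hence $\Y=\CC+\NN\subset\CC'$.

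(2) By \eqref{eq:local} and \eqref{eq:taylor}, the closed span contains each $f*b_h^{[\ell]}$. By Proposition \ref{prop:exact} it then contains $S_tK$, and hence $K$, for every $K\in\X$ supported in a pair of cubes. So it contains $\X$. It also contains an element of mass $1$.
\end{proof}

\section{Positive functionals}\label{sect:positive}

This section is devoted to the following statement.

\begin{proposition}\label{prop:positive}
Let $\Lambda$ be a continuous linear functional on $\Y$ that is nonnegative on $\CC$. Then $\Lambda(R)\ge0$. If $\Lambda(R)=0$, and $\Lambda(K_0)\le0$ for some $K_0$ satisfying the hypotheses of Theorem \ref{thm:main}(2), then $\Lambda=0$.
\end{proposition}

Fix an admissible family through the identity, to be used in both variables, and probability densities $f_\eta$ that concentrate at the identity as $\eta\to0$. For allowable forms $b$ put $\Lambda_\eta(b):=\Lambda(f_\eta*b)$. By Lemma \ref{lem:smoothing}, $\Lambda_\eta$ is continuous in each norm $|\cdot|_s$. We have $\Lambda_\eta\to\Lambda$ pointwise on $\Y$, and
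$$
\Lambda_\eta(\Gamma_\varphi)\ge0\quad\text{for all }\varphi\in\Diff_0(M).
$$

\subsection{Packing many bumps}\label{sect:packing}
Let $2\le\ell\le n$, and assume that $\Lambda$ vanishes on $\X_{\ell-1}$. For positive frames $c,c'$ of $M$, choose charts $\iota,\iota'$ with these derivatives at $0$, and put
$$
D_\eta(c,c'):=\Lambda_\eta\big((\iota,\iota')b_h^{[\ell]}\big).
$$
A change of charts alters the argument by a form of weight $\le\ell-1$. So $D_\eta$ is a well defined continuous function. For a smooth compactly supported measure $F$ on pairs of frames, \eqref{eq:A} and a partition of unity define $\A(F,h)\in\X_\ell/\X_{\ell-1}$, and
\begin{equation}\label{eq:limit}
\Lambda\A(F,h)=\lim_{\eta\to0}\int D_\eta\,dF.
\end{equation}

We now use the device by which Morrey \cite{morrey} derived quasiconvexity. Let $\iota$ be a chart and $O\subset\R^n$ a finite union of cubes. Precompose $\varphi\in\Diff_0(M)$ with disjoint copies of $h_\eps$, centered at the points of $\iota(O\cap3\eps\mathbb Z^n)$. By \eqref{eq:taylor}, as $\eps\to0$,
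\begin{equation}\label{eq:packing}
0\le\Lambda_\eta(\Gamma_\varphi)+\eps^{\ell-n}\Big(3^{-n}\int_OD_\eta\big(d(\varphi\iota)_x,d\iota_x\big)\,dx+o(1)\Big).
\end{equation}

The metric enters through the following measures. Let $do$ be the natural measure on the bundle of positive orthonormal frames. For a test function $\rho\ge0$ on $G\times G$, let $F_\rho$ be the image of $\rho\,dL\,dL'\,do\,do'$ under $(c,c')=(oL,o'L')$. Every smooth compactly supported $F$ satisfies $|F|\le F_\rho$ for some $\rho$.

For $\alpha\in\UU_i$ with $1\le i<n$, the average $\int\alpha_o\,do\in P_i$ is $SO(n)$-invariant, and hence is a multiple of $\mu_i$. The graded product, or \eqref{eq:one} if $i=1$, shows that it is a fixed positive multiple of $\langle\bar\mu_{n-i},\alpha\rangle\mu_i$. So the class $\A(F_\rho,h)$ is a combination of the $\bar\mu_{n-i}\otimes\bar\mu_{n-j}$, and
\begin{equation}\label{eq:isotropic}
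\Lambda\A(F_\rho,h)=\sum_{i+j=\ell}a_i\int\rho(L,L')\,b_h[L^*\mu_i,L'^*\mu_j]\,dL\,dL'.
\end{equation}
If $n-\ell$ is even, $a_i$ is a positive multiple of $\Lambda(\bar\mu_{n-i}\otimes\bar\mu_{n-j})$. If $n-\ell$ is odd, the integrands vanish by (A2), and we put $a_i:=0$.

\subsection{Weights below $n$}

\begin{lemma}\label{lem:below}
$\Lambda$ vanishes on $\X_{n-1}$.
\end{lemma}

\begin{proof}
Assume inductively that $\Lambda$ vanishes on $\X_{\ell-1}$, where $\ell<n$. Every pair of frames occurs in \eqref{eq:packing}, so $D_\eta\ge0$. Thus $\Lambda\A(F,h)\ge0$ whenever $F\ge0$. By \eqref{eq:isotropic},
$$
\sum_{i+j=\ell}a_i\,t^i\,b_h[\mu_i,L'^*\mu_j]\ge0
$$
for all $t>0$, $L'$ and $h$. If some $a_i$ were nonzero, then letting $t\to0$ would contradict Lemma \ref{lem:nonzero}(2) for the least such $i$. So $\Lambda\A(F_\rho,h)=0$. Since $F_\rho\pm F\ge0$ for suitable $\rho$, it follows that $\Lambda\A(F,h)=0$ for all $F$ and $h$. Test functions are dense in $\Sch(G\times G)$, so $\Lambda$ vanishes on all the bivaluations \eqref{eq:A}. By Lemmas \ref{lem:localize} and \ref{lem:symbol}, these span $\X_\ell$ modulo $\X_{\ell-1}$.
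\end{proof}

\subsection{Weight $n$}
We may now take $\ell=n$ in Section \ref{sect:packing}. Since $O$ is arbitrary, \eqref{eq:packing} bounds the negative part $D_\eta^-$:
$$
\int_\BB D_\eta^-\big(d(\varphi\iota)_x,d\iota_x\big)\,dx\le3^n\Lambda_\eta(\Gamma_\varphi).
$$
Replace $\iota$ by $\iota L$. Integrate over $L$ near the identity, and over $\varphi$ with respect to a positive elementary measure whose first family acts submersively on frames. The left side then dominates the integral of $D_\eta^-$ over a neighborhood of any prescribed pair of frames. The right side stays bounded as $\eta\to0$ and does not involve $h$. Therefore
\begin{equation}\label{eq:lower}
\limsup_{\eta\to0}\int D_\eta^-\,dF_\rho\le C(\rho)\quad\text{for all bumps }h.
\end{equation}

\begin{lemma}\label{lem:R}
$\Lambda(\bar\mu_{n-i}\otimes\bar\mu_i)\ge0$ for $0<i<n$. In particular $\Lambda(R)\ge0$.
\end{lemma}

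\begin{proof}
Let $1\le k\le n/2$. Embed the product of a $k$-torus and an $(n-k)$-ball in $\BB$, and consider the bumps $h^{(m)}(\theta,x):=(\theta+mu(x),x)$, where $u$ is compactly supported and has rank $k$ somewhere. As $m\to\infty$, the integral $\int\|\bigwedge^iDh^{(m)}\|$ over $\BB$ is comparable to $m^{\min(i,n-i,k)}$. By (R3), $\langle L^*\mu_i,\mu_{n-i}\rangle$ is comparable to $\|\bigwedge^iL\|$.

By \eqref{eq:diagonal}, the $i$th integral in \eqref{eq:isotropic}, divided by $m^k$, thus converges along a subsequence to a number $e_i$. This number is positive for $k\le i\le n-k$ and zero otherwise. Dilate $\rho$ in its first variable, and apply \eqref{eq:limit} and \eqref{eq:lower}. We obtain $\sum_ia_ie_it^i\ge0$ for all $t>0$. Letting $t\to0$ and $t\to\infty$ gives $a_k\ge0$ and $a_{n-k}\ge0$.
\end{proof}

An allowable form $b$ induces forms on $\W_n\times(\V/\W_1)$ and on $(\V/\W_1)\times\W_n$. We call these two forms together the {\bf point kernels} $b^\circ$. For a bivaluation they are the families of measures $K(\{x\},\cdot)$ and $K(\cdot,\{x\})$. For $\Gamma_\varphi$ they are the point masses at $\varphi^{-1}(x)$ and $\varphi(x)$. If $n=2$, let $b^-$ be the form that $b$ induces on the odd part of $\W_1/\W_2$.

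\begin{lemma}\label{lem:bounded}
Suppose that $\Lambda(R)=0$. Then $\Lambda(K)=\Lambda^\circ(K^\circ)+\Lambda^-(K^-)$ for continuous functionals $\Lambda^\circ,\Lambda^-$. If $\Lambda^-\ne0$, then $n=2$ and there is a continuous seminorm $\mathsf p$ such that
\begin{equation}\label{eq:half}
|\langle L^*\alpha,\beta\rangle|\le(\det L)^{1/2}\,\mathsf p(\alpha)\,\mathsf p(\beta)
\end{equation}
for all $L\in G$ and all odd $\alpha,\beta\in\Val_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:R} all the $a_i$ vanish, so $\int D_\eta\,dF_\rho\to0$. With \eqref{eq:lower} this bounds $\limsup\int|D_\eta|\,dF_\rho$. Hence for every smooth compactly supported $F$,
\begin{equation}\label{eq:uniform}
\sup_h|\Lambda\A(F,h)|<\infty.
\end{equation}

Fix a pair of charts. By Lemmas \ref{lem:symbol} and \ref{lem:below}, $\Lambda$ induces a functional on the space $C_I^\infty(E_n)$ of symbols, which is continuous by the open mapping theorem. Take $u\in C_I^\infty(\R)$ and a product $\rho=\rho_1\otimes\rho_2$ of test functions on $G$, and put $\Phi(e):=\Lambda(u\otimes\rho e)$. This makes sense for $e\in E_n$ and also for $e=\Theta_n(h)$.

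By \eqref{eq:uniform}, $\Phi(\Theta_n(h))$ is bounded uniformly in $h$. Dilating $\rho$, we see that the same is true for each component $\Theta_{ij}(h)$ on $P_i\times P_j$. Lemma \ref{lem:move}(2) and homogeneity now give
$$
|\Phi((L,L')\Theta_{ij}(h))|\le C(\det L)^{i/n}(\det L')^{j/n}.
$$
Integrating against Schwartz functions and using Proposition \ref{prop:generate}, we conclude that \emph{$\Phi$ is bounded on the $SL_n\times SL_n$-orbit of every element of $E_n$.}

For $v\otimes q\in E_n$ with $v\in\R^n$, the function $L\mapsto\Phi(Lv\otimes q)$ is linear and bounded on $SL_n$, so it vanishes. The same holds in the second factor. Thus $\Phi$ descends to the quotient $\bar E_n$ from the proof of Proposition \ref{prop:generate}.

Suppose that $\Phi$ is nonzero on the summand of $\bar E_n$ belonging to a constituent $\tau$ of degree $k$. Fixing the second factor, we obtain $0\ne\alpha_0\in\tau$ such that $\langle L^*\alpha_0,\beta\rangle$ is bounded on $SL_n$ for each $\beta\in\tau'$. By the Banach--Steinhaus theorem, the bound is a continuous seminorm of $\beta$. So the same boundedness holds for every element of $\Sch(G)\alpha_0$, which is all of $\tau$ by (R2). A second application of the Banach--Steinhaus theorem gives
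$$
|\langle L^*\alpha,\beta\rangle|\le(\det L)^{k/n}\,\mathsf p(\alpha)\,\mathsf p(\beta)\qquad(\alpha\in\tau,\ \beta\in\tau',\ L\in G).
$$
Let $L$ tend to a singular matrix. By (R3), each $\alpha\in\tau$ vanishes on all convex bodies of dimension $<n$. By the theorem of Klain and Schneider \cite{klain,schneider}, a nonzero valuation of degree $k<n$ with this property is odd of degree $n-1$. Since $\langle L^*\alpha,\beta\rangle=\det L\,\langle\alpha,(L^{-1})^*\beta\rangle$, the same applies to $\tau'$. Hence $n=2$, $\tau$ is odd, and \eqref{eq:half} holds.

As $u$ and $\rho$ were arbitrary, $\Lambda$ vanishes on $\X_n$ if $n\ge3$, and on $\{K\in\X_2:K^-=0\}$ if $n=2$. Now $\X_n$ is the kernel of $K\mapsto K^\circ$. By the splitting of the filtration, $K^\circ$ may be any pair of smooth kernels with a common constant mass, and $K^-$ may independently be any smooth kernel satisfying (A4). The open mapping theorem completes the proof.
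\end{proof}

\subsection{The point kernels}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
The first assertion is Lemma \ref{lem:R}. Suppose that $\Lambda(R)=0$ and $\Lambda(K_0)\le0$.

Let $\kappa,\kappa'$ be smooth probability kernels on $M$. Triangulate $M$ finely, with top cells $C_1,\dots,C_m$. For each $k$, choose indices $a(k),b(k)$ at random, according to the probabilities that $\kappa$ and $\kappa'$ assign to passing from a point of $C_k$ to the various cells. Take balls $U_k\subset C_k$ that nearly fill these cells, and tiny balls $U_k'\subset C_{a(k)}$ and $U_k''\subset C_{b(k)}$, all $3m$ balls being disjoint. By the disc theorem there is $\varphi\in\Diff_0(M)$ with
$$
\varphi^{-1}(U_k)=U_k',\qquad\varphi(U_k)=U_k''.
$$
As the construction is refined, the expectation of $\Gamma_\varphi^\circ$ converges weakly to $(\kappa,\kappa')$. Moreover $\varphi$ maps a set of nearly full volume to a set of small volume. By the Cauchy--Schwarz inequality, its Jacobian therefore satisfies $\int J_\varphi^{1/2}\to0$. By \eqref{eq:half}, the contribution of $\Lambda^-$ to $\Lambda_\eta(\Gamma_\varphi)$ tends to zero. Passing to the limit, and then letting $\eta\to0$, we obtain $\Lambda^\circ(\kappa,\kappa')\ge0$.

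By hypothesis $K_0^\circ$ is a pair of strictly positive probability kernels, and $K_0^-=0$ if $n=2$. Thus $\Lambda^\circ(K_0^\circ)=\Lambda(K_0)\le0$, while $\Lambda^\circ\ge0$ on a neighborhood of $K_0^\circ$. So $\Lambda^\circ=0$. This completes the proof unless $n=2$ and $\Lambda^-\ne0$.

In that case, for frames $c,c'$ consider the form $e_{c,c'}[\alpha,\beta]:=\langle\alpha_c,\beta_{c'}\rangle$ on the odd part of $\W_1/\W_2$. We have
$$
\Gamma_\varphi^-=\int_Me_{d\varphi(o),o}\,dx,
$$
where $o$ is any positive orthonormal frame at $x$. Given a disc $U\subset M$, precompose $\varphi$ with diffeomorphisms that are the identity on $U$ and shrink a collection of discs nearly filling $M-U$. By \eqref{eq:half}, only the integral over $U$ survives in the limit. Shrinking $U$ to a point, we find that $\Lambda^-(f_\eta*e_{c,c'})\ge0$ for all positive frames $c$ and positive orthonormal frames $c'$.

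But in dimension $2$ the frame $-c$ is also positive, and $e_{-c,c'}=-e_{c,c'}$. So these numbers vanish, and $\Lambda_\eta(\Gamma_\varphi)=0$ for all $\varphi$. Integrating over $\varphi$ and letting $\eta\to0$, we see that $\Lambda$ vanishes on all elementary bivaluations. By Corollary \ref{cor:dense}(2), $\Lambda=0$.
\end{proof}

\section{Kinematic formulas}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Each elementary bivaluation lies in $\CC-\CC$. So $\CC-\CC=\Y$ by Corollary \ref{cor:dense}.

Conversely, suppose that $\nu$ represents a bivaluation $K$. Take $A=M$ and $\mu=\alpha$ in the definition. The set function $\int\varphi^*\alpha\,d\nu$ is given by continuous differential forms, and it agrees on all polyhedra with the smooth valuation obtained by pairing $K$ with $\alpha$ in the first variable. After averaging over an admissible family, the two become equal smooth valuations. Pair them with $\beta$ by \eqref{eq:pairing}, and let the family shrink to the identity. This gives $K[\alpha,\beta]=\int\Gamma_\varphi[\alpha,\beta]\,d\nu$. So $K$ is allowable, and its mass is the total mass of $\nu$.

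(2) By Proposition \ref{prop:positive} and the Hahn--Banach theorem, the cone $\CC-\R_{\ge0}K-\R_{\ge0}R$ is dense in $\Y$. By Corollary \ref{cor:dense} it equals $\Y$. In particular it contains $-c_0$, where $c_0\in\CC$ has mass $1$. Thus $aK+bR\in c_0+\CC$ for some $a,b\ge0$, and comparing masses gives $a\ge1$. So $K+\lambda_0R\in\CC$ for $\lambda_0:=b/a$.

Now let $\lambda>\lambda_0$. Suppose that $\Lambda\ge0$ on $\CC$ and $\Lambda(K+\lambda R)\le0$. Since $\Lambda(K+\lambda_0R)\ge0$ and $\Lambda(R)\ge0$, we get $\Lambda(R)=\Lambda(K)=0$, whence $\Lambda=0$. So the cone $\CC-\R_{\ge0}(K+\lambda R)$ is dense, and the preceding argument gives $K+\lambda R\in\CC$. The representing measure is a probability measure because the mass is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:featured} and Corollary \ref{cor:poincare}]
The number $\langle\mu_i,\mu_j\rangle$ vanishes unless $n-i-j$ is even and nonnegative, and it is positive if $i+j=n$. Hence $c_{ij}$ vanishes unless $i+j-n$ is even and nonnegative, and it is positive if $i+j=n$. This gives (A1) and (A2) for $\Pi$. Condition (A3), with $m=1$, holds because $(c_{ij})$ is the inverse matrix and $\mu_0=\chi$.

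Both point kernels of $\Pi$ are the normalized volume. If $n=2$ then $\Pi^-=0$, since $\mu_1$ is even; this gives (A4) and the extra hypothesis in Theorem \ref{thm:main}(2). Thus both parts of Theorem \ref{thm:main} apply to $\Pi$, and \eqref{eq:featured} is the statement that $\nu$ represents $\Pi+\lambda R$.

For the corollary, note that $\Pi+\lambda R$ is a combination of the $\mu_i\otimes\mu_j$ with $i+j\ge n$, with positive coefficients when $i+j=n$. If $\mu=\mu_{k+l-n}$, a term contributes only if $i\le n-l$ and $j\le l$. This leaves the single term with $(i,j)=(n-l,l)$.
\end{proof}

\subsection{The correction term is needed}

\begin{proposition}\label{prop:sharp}
If $M$ has negative sectional curvature, then no probability measure on $\Diff_0(M)$ satisfies \eqref{eq:featured} with $\lambda=0$.
\end{proposition}

\begin{proof}
Let $B$ be a shortest closed geodesic. It is embedded, and it is the unique shortest curve in its free homotopy class. With $A=M$ and $\mu=\mu_1$, the formula says that the expected length of $\varphi B$ is the length of $B$. Hence $\varphi B=B$ almost surely. Now let $A$ be a small disc of codimension one that is disjoint from $B$, and let $\mu=\chi$. The left side of \eqref{eq:featured} is zero and the right side is positive.
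\end{proof}

\begin{thebibliography}{99}

\bibitem{ale01} S.~Alesker, \emph{Description of translation invariant valuations on convex sets with solution of P.~McMullen's conjecture}, Geom. Funct. Anal. 11 (2001), 244--272.

\bibitem{ale04} S.~Alesker, \emph{The multiplicative structure on continuous polynomial valuations}, Geom. Funct. Anal. 14 (2004), 1--26.

\bibitem{ale-mfld} S.~Alesker, \emph{Theory of valuations on manifolds}. I, Israel J. Math. 156 (2006), 311--339; II, Adv. Math. 207 (2006), 420--454; III (with J.H.G.~Fu), Trans. Amer. Math. Soc. 360 (2008), 1951--1981; IV, Lecture Notes in Math. 1910, Springer, 2007, 1--44.

\bibitem{ab} S.~Alesker and A.~Bernig, \emph{The product on smooth and generalized valuations}, Amer. J. Math. 134 (2012), 507--560.

\bibitem{abs} S.~Alesker, A.~Bernig and F.E.~Schuster, \emph{Harmonic analysis of translation invariant valuations}, Geom. Funct. Anal. 21 (2011), 751--773.

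\bibitem{bb} A.~Bernig and L.~Br\"ocker, \emph{Valuations on manifolds and Rumin cohomology}, J. Differential Geom. 75 (2007), 433--457.

\bibitem{bfs} A.~Bernig, J.H.G.~Fu and G.~Solanes, \emph{Integral geometry of complex space forms}, Geom. Funct. Anal. 24 (2014), 403--492.

\bibitem{bk} J.~Bernstein and B.~Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014), 45--111.

\bibitem{fh} D.~Faifman and G.C.~Hofst\"atter, \emph{Convex valuations from Whitney to Nash}, arXiv:2306.07390.

\bibitem{aig} J.H.G.~Fu, \emph{Algebraic integral geometry}, arXiv:1103.6256.

\bibitem{fu} J.H.G.~Fu, \emph{Intersection theory and the Alesker product}, Indiana Univ. Math. J. 65 (2016), 1347--1371; arXiv:1408.4106.

\bibitem{howard} R.~Howard, \emph{The kinematic formula in Riemannian homogeneous spaces}, Mem. Amer. Math. Soc. 106 (1993), no.~509.

\bibitem{klain} D.A.~Klain, \emph{A short proof of Hadwiger's characterization theorem}, Mathematika 42 (1995), 329--339.

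\bibitem{ks} A.~Kodat and M.~Shub, \emph{An average intersection estimate for families of diffeomorphisms}, arXiv:2403.17349.

\bibitem{morrey} C.B.~Morrey, \emph{Quasi-convexity and the lower semicontinuity of multiple integrals}, Pacific J. Math. 2 (1952), 25--53.

\bibitem{nash} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.

\bibitem{reilly} R.C.~Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem{santalo} L.A.~Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.

\bibitem{schneider} R.~Schneider, \emph{Simple valuations on convex bodies}, Mathematika 43 (1996), 32--39.

\bibitem{taylor} J.E.~Taylor, \emph{A Gaussian kinematic formula}, Ann. Probab. 34 (2006), 122--158.

\bibitem{va} S.~Vadlamani and R.J.~Adler, \emph{Global geometry under isotropic Brownian flows}, arXiv:0808.0720.

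\bibitem{wallach} N.R.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
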